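\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\PP{{\mathbb P}}
\def\cO{\mathcal{O}}
\def\cI{\mathcal{I}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cX{\mathcal{X}}
\def\cZ{\mathcal{Z}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Gorenstein domains and simplicial polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the $h$-vectors of standard graded Gorenstein domains of socle degree at most five over an algebraically closed field of any characteristic. They are exactly the $h$-vectors of simplicial polytopes. In socle degree six neither class contains the other.
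\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field and let $R$ be a standard graded Gorenstein $k$-algebra of dimension $d$. Its Hilbert series has the form
\[
   F_R(t)=\frac{h_0+h_1t+\cdots+h_st^s}{(1-t)^d},
\]
where the $h_i$ are positive integers with $h_0=1$ and $h_i=h_{s-i}$. One calls $h_R=(h_0,\ldots,h_s)$ the $h$-vector of $R$, and $s$ its socle degree. The model case is the face ring of the boundary of a simplicial $s$-polytope. By the theorems of Billera and Lee \cite{BL} and Stanley \cite{St80}, a symmetric vector comes from such a polytope if and only if
\[
   (h_0,\,h_1-h_0,\,\ldots,\,h_{[s/2]}-h_{[s/2]-1})
\]
is the Hilbert function of a standard graded algebra. Vectors with this property are called SI-sequences.

We are interested in the case when $R$ is a domain. Hibi \cite{Hibi} and Stanley \cite{St89} conjectured that $h_R$ is then unimodal. In characteristic zero Stanley proved that
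\begin{equation}\label{lower}
   h_1\leq h_i \qquad\text{for } 1\leq i<s
\end{equation}
\cite[Proposition 3.4]{St91}, which gives the conjecture for $s\leq 5$. Hibi and Miyashita \cite{HM} recently disproved it for $s=6$, and they point out that the problem of characterizing the $h$-vectors of Gorenstein domains remains open.

The answer is classical for $s\leq 3$, where elliptic normal curves and canonical curves supply the examples, and De Negri and Valla \cite{DV} found it for $h_1=3$. Migliore and Nagel \cite{MN} realized every SI-sequence by a reduced scheme, but their schemes are unions of linear spaces. Asking for a domain makes a real difference, as the next example shows.

\begin{example}\label{six}
The vector $(1,3,4,5,4,3,1)$ is an SI-sequence. Suppose that it is the $h$-vector of a domain $S/I$, where $S$ is a polynomial ring in $n$ variables and $I_1=0$. Then
\[
   (1-t)^nF_{S/I}(t)=(1-t)^3(1+3t+4t^2+5t^3+\cdots)=1-2t^2+t^3+\cdots,
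\]
so $\dim I_2=2$ and $\dim I_3=2n-1$. Two independent quadrics in the prime ideal $I$ are irreducible, hence coprime. Therefore $\dim I_3\geq 2n$, a contradiction. On the other hand, the vector $(1,33,147,146,147,33,1)$ is not an SI-sequence, but it does come from a Gorenstein domain in characteristic zero \cite[Theorem 0.2]{HM}.
\end{example}

\noindent In this paper we solve the characterization problem in all smaller socle degrees, in every codimension and every characteristic.

\begin{theorem}\label{thm1}
A vector $(h_0,\ldots,h_s)$ with $s\leq 5$ is the $h$-vector of a standard graded Gorenstein domain over $k$ if and only if it is an SI-sequence. Explicitly, these vectors are $(1)$, $(1,1)$, and
\[
   (1,a,1),\quad (1,a,a,1),\quad (1,a,b,a,1),\quad (1,a,b,b,a,1),
\]
with $1\leq a\leq b\leq\binom{a+1}{2}$. Each of them occurs in every dimension $d\geq 2$.
\end{theorem}

\noindent The proof also realizes $(1,a,b,\ldots,b,a,1)$, for the same $a$ and $b$, in every socle degree $s\geq 4$. We do not obtain a characterization for $s\geq 6$, and the domains that we construct are not normal in general.

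The main point is existence. Let $b=a+e$. A well-known way to produce Gorenstein schemes is to take twisted anticanonical divisors on arithmetically Cohen--Macaulay schemes (see \cite{Boij} and \cite{KMMNP}). For $(1,a,b,a,1)$ this calls for a surface with $h$-vector $(1,a-1,e)$ on which $|2H-K|$ has an integral member, where $H$ is the hyperplane class and $K$ is the canonical class. Smooth surfaces are not enough: already for $e=1$ they are del Pezzo surfaces, so $a\leq 8$.

We use instead the cone over a curve $C$, and we let the divisor pass through the vertex. The resulting ring is obtained from the coordinate ring of $C$ by adjoining a single fraction, much as in the construction of Kustin and Miller \cite{KM}. What is needed for this is a section of $H^2\otimes\omega_C^{-1}$. This line bundle has degree $2a+2$, while the genus $e$ of $C$ can be as large as $\binom a2$. Hence the embedding of $C$ has to be quite special, and we must show that it can still be projectively normal.

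\begin{theorem}\label{thm2}
For every $a\geq 1$ and $0\leq e\leq\binom a2$ there is a smooth, connected, nondegenerate, projectively normal curve $C\subseteq\PP^a$ of genus $e$ and degree $a+e$ such that $H=\cO_C(1)$ satisfies
\[
   H^1(C,H)=0 \qquad\text{and}\qquad H^0(C,H^2\otimes\omega_C^{-1})\neq 0.
\]
\end{theorem}

\noindent Without the last condition, the existence of such curves is known from the work of Ballico and Ellia \cite{BE} on maximal rank. We use the standard method of attaching secant lines and smoothing (see \cite{Se} and \cite{BE}). The additional observation is that a section of $H^2\otimes\omega_C^{-1}$ survives this process when the line joins two of its zeros, and that one such line always imposes a new condition on quadrics, as long as any quadric contains the curve.

\section{$h$-vectors and anticanonical sections}

In this section we deduce Theorem~\ref{thm1} from Theorem~\ref{thm2}, using two lemmas. In characteristic zero the first one is contained in (\ref{lower}). To treat all characteristics at once we use the linear form of Kneser's theorem. It says that if $K\subseteq L$ is a field extension and $V,W\subseteq L$ are nonzero finite-dimensional $K$-subspaces, then
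\begin{equation}\label{kneser}
   \dim_K VW\geq \dim_KV+\dim_KW-[E:K].
\end{equation}
Here $VW$ is the span of all products, and $E$ is the field $\{x\in L\mid xVW\subseteq VW\}$. This was proved by Hou, Leung and Xiang \cite{HLX} under a separability assumption, and by Bachoc, Serra and Z\'emor \cite{BSZ} in general.

\begin{lemma}\label{necessary}
If $R$ is a standard graded Gorenstein domain of socle degree $s\geq 3$, then $h_1\leq h_2\leq\binom{h_1+1}{2}$.
\end{lemma}

\begin{proof}
Choose a linear system of parameters $\theta_1,\ldots,\theta_d$ and put $P=k[\theta_1,\ldots,\theta_d]$. The algebra $R/(\theta_1,\ldots,\theta_d)$ has Hilbert function $h_R$ and is generated by $h_1$ linear forms. This gives the upper bound.

The $P$-module $R$ is free, with a homogeneous basis having $h_i$ elements of degree $i$. Invert all nonzero homogeneous elements of $P$, and let $K\subseteq L$ be the degree zero parts of the resulting localizations of $P$ and $R$. Then $K$ is a field and $L$ is a domain of dimension $n=h_0+\cdots+h_s$ over $K$, so $L$ is a field as well.

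Let $V_i\subseteq L$ be the $K$-span of $\theta_1^{-i}R_i$. The fractions $u/\theta_1^{\deg u}$, where $u$ runs over the basis elements of degree at most $i$, form a basis of $V_i$. Hence $\dim_KV_i=h_0+\cdots+h_i$. Since $R$ is standard graded, we also have $V_iV_j=V_{i+j}$.

Now let $E=\{x\in L\mid xV_2\subseteq V_2\}$. Both $L$ and $V_{s-1}=V_2V_{s-3}$ are vector spaces over $E$. Their dimensions over $K$ are $n$ and $n-1$, so $E=K$. Applying (\ref{kneser}) with $V=W=V_1$, we get
\[
   1+h_1+h_2\geq 2(1+h_1)-1,
\]
which is the lower bound.
\end{proof}

Consider next a smooth, connected, projectively normal curve $C$ with hyperplane bundle $H$. Its homogeneous coordinate ring is a two-dimensional Cohen--Macaulay domain. This ring and its canonical module are
\[
   T=\bigoplus_{j}H^0(C,H^j)\qquad\text{and}\qquad
   \omega_T=\bigoplus_{j}H^0(C,\omega_C\otimes H^j).
\]
Write $F_T(t)=g(t)/(1-t)^2$. The Hilbert series of $\omega_T$ is then $t^2g(t^{-1})/(1-t)^2$ (see \cite[Section 4.4]{BH}).

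\begin{lemma}\label{cone}
With this notation, let $s\geq 2$ and suppose that
\[
   H^1(C,H)=0\qquad\text{and}\qquad H^0(C,H^{s-2}\otimes\omega_C^{-1})\neq 0.
\]
Then there is a two-dimensional standard graded Gorenstein domain $R$ with
\begin{equation}\label{series}
   F_R(t)=\frac{g(t)-t^{s+1}g(t^{-1})}{(1-t)^3}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi_1$ be a nonzero section of $H^{s-2}\otimes\omega_C^{-1}$, and let $D$ be its divisor of zeros. We have $H(D)\cong H^{s-1}\otimes\omega_C^{-1}$. Since $H^1(C,H)=0$, the restriction map
\[
   H^0(C,H(D))\longrightarrow H^0(D,H(D)|_D)
\]
is surjective. We can therefore choose a section $\varphi_0$ of $H^{s-1}\otimes\omega_C^{-1}$ that has no zero in common with $\varphi_1$.

Let $x$ be a new variable of degree one. Multiplication by $\varphi_0+x\varphi_1$ is an injective homomorphism of $T[x]$-modules
\[
   \omega_T\otimes_TT[x]\longrightarrow T[x]
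\]
that raises degrees by $s-1$. Let $J$ be its image and put $R=T[x]/J$. This is a standard graded algebra, and its Hilbert series is given by (\ref{series}).

Let $U$ be the complement of the vertex in $\Spec T$. The punctured cone $U$ maps to $C$, and the restriction of $\omega_T$ to $U$ is the pull-back of $\omega_C$. After trivializing this line bundle locally, we may regard $\varphi_0$ and $\varphi_1$ as functions without common zeros, and then $J$ is generated by $\varphi_0+x\varphi_1$. Modulo this equation $\varphi_1$ is invertible and $x=-\varphi_0/\varphi_1$. Hence the part $U'$ of $\Spec R$ lying over $U$ is isomorphic to the open subscheme $\{\varphi_1\neq 0\}$ of $U$. In particular $U'$ is integral and nonempty, so $J$ is a proper ideal.

Since $J$ is isomorphic to the canonical module of the three-dimensional Cohen--Macaulay domain $T[x]$, the quotient $R$ is Gorenstein of dimension two \cite[Proposition 3.3.18]{BH}. All associated primes of $R$ therefore have dimension two. The complement of $U'$ is contained in the line $\Spec k[x]$ over the vertex, so all these primes lie in $U'$. It follows that $R$ injects into $H^0(U',\cO_{U'})$, and thus $R$ is a domain.
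\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The vector $(1,a-1,b-a)$ is the Hilbert function of a standard graded algebra if and only if $a\geq 1$ and $0\leq b-a\leq\binom a2$. Hence the list in the theorem is the list of SI-sequences with $s\leq 5$. By symmetry and Lemma~\ref{necessary}, it contains the $h$-vector of every Gorenstein domain with $s\leq 5$.

For the converse it suffices to find examples of dimension two, since adjoining variables does not change the $h$-vector. A line and a conic give $(1)$ and $(1,1)$. For $s=2$ and $s=3$ we apply Lemma~\ref{cone} to the rational normal curve of degree $a$. Here $g(t)=1+(a-1)t$, and we obtain $(1,a,1)$ and $(1,a,a,1)$.

Suppose now that $s\geq 4$, and let $C$ be the curve given by Theorem~\ref{thm2} for $e=b-a$. By Riemann--Roch, $\dim T_j=j(a+e)+1-e$ for all $j\geq 1$, so
\[
   g(t)=1+(a-1)t+et^2.
\]
Multiplying a nonzero section of $H^2\otimes\omega_C^{-1}$ by the $(s-4)$-th power of a linear form, we see that Lemma~\ref{cone} applies. Since
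\[
   \frac{g(t)-t^{s+1}g(t^{-1})}{1-t}=1+at+b(t^2+\cdots+t^{s-2})+at^{s-1}+t^s,
\]
the resulting domain has $h$-vector $(1,a,b,\ldots,b,a,1)$.
\end{proof}

\section{Anticanonical sections via secant lines}

Fix $a\geq 1$. Consider triples $(X,H,Z)$, where $X$ is a connected projective curve with at worst nodes, $H$ is a line bundle on $X$, and $Z$ is a reduced effective divisor supported in the smooth locus. Let $e$ be the arithmetic genus of $X$. We say that the triple is \emph{admissible of genus $e$} if the following conditions hold.
\begin{enumerate}
\item[(i)] $H$ is very ample of degree $a+e$, and $H^1(X,H)=H^1(X,H^2)=0$.
\item[(ii)] The map $\Sym^2H^0(X,H)\to H^0(X,H^2)$ is surjective.
\item[(iii)] $H^2\cong\omega_X(Z)$.
\end{enumerate}
For such a triple we have $\deg Z=2a+2$, and Riemann--Roch gives $h^0(H)=a+1$ and $h^0(H^2)=2a+e+1$. Thus $H$ embeds $X$ in $\PP^a$, and the quadrics containing $X$ form a vector space of dimension
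\begin{equation}\label{quadrics}
   \binom{a+2}{2}-(2a+e+1)=\binom a2-e.
\end{equation}
We call the triple smooth if $X$ is smooth. The first lemma below raises the genus by one, and the second one restores smoothness.

\begin{lemma}\label{secant}
If there is a smooth admissible triple $(C,H,Z)$ of genus $e<\binom a2$, then there is an admissible triple of genus $e+1$.
\end{lemma}

\begin{proof}
By (\ref{quadrics}) there is a nonzero quadratic form $Q$ vanishing on $C\subseteq\PP^a$. Condition (iii) and Serre duality give
\[
   H^0(C,H(-Z))\cong H^0(C,\omega_C\otimes H^{-1})\cong H^1(C,H)^*=0,
\]
so $Z$ spans $\PP^a$. Choose coordinates so that the $a+1$ coordinate points belong to $Z$. A nonzero quadratic form cannot vanish on all coordinate lines. Hence there are distinct points $z,z'\in Z$ such that $Q$ does not vanish on the line $L$ joining them.

The scheme $L\cap C$ contains $z$ and $z'$, and it is contained in the scheme $L\cap\{Q=0\}$ of length two. It therefore consists of these two reduced points. It follows that $X=C\cup L$ is a nodal curve of arithmetic genus $e+1$ and degree $a+e+1$, and that we have exact sequences
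\[
   0\longrightarrow\cO_L(j-2)\longrightarrow\cO_X(j)\longrightarrow\cO_C(j)\longrightarrow 0.
\]
These show that $H^1(\cO_X(j))=0$ for $j=1,2$, so $\cO_X(1)$ satisfies (i). The kernel of $H^0(\cO_X(2))\to H^0(\cO_C(2))$ is one-dimensional, and it is spanned by $Q|_X$. Since every section of $\cO_C(2)$ comes from a quadratic form, the same is true of every section of $\cO_X(2)$. This proves (ii).

It remains to find the divisor. Put $N=\cO_X(2)\otimes\omega_X^{-1}$. We have $\omega_X|_C\cong\omega_C(z+z')$ and $\omega_X|_L\cong\cO_L$, and therefore
\[
   N|_C\cong\cO_C(Z-z-z')\qquad\text{and}\qquad N|_L\cong\cO_L(2).
\]
Take a section of $N|_C$ with divisor $Z-z-z'$. It does not vanish at $z$ or $z'$, because $Z$ is reduced. Choose coordinates $u,v$ on $L$ whose coordinate points are $z$ and $z'$. The extensions of our section to $X$ are given on $L$ by the forms
\[
   \alpha u^2+\lambda uv+\beta v^2,
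\]
where $\alpha$ and $\beta$ are fixed nonzero constants and $\lambda\in k$ is arbitrary. For general $\lambda$ this form has two distinct zeros $w,w'$, both different from $z$ and $z'$. The divisor $Z-z-z'+w+w'$ is then reduced, lies in the smooth locus of $X$, and satisfies (iii).
\end{proof}

For the next lemma we recall three facts. Every nodal projective curve is the special fiber of a flat projective family over $k[[\tau]]$ with smooth generic fiber \cite[Section 1]{DM}. The relative Jacobian $\Pic^0$ of such a family is a smooth separated group scheme with semi-abelian fibers \cite[9.4, Theorem 1]{BLR}. Finally, multiplication by a nonzero integer on such a group scheme is flat and quasi-finite, in any characteristic \cite[7.3, Lemma 2]{BLR}.

\begin{lemma}\label{smoothing}
If there is an admissible triple $(X,H,Z)$ of genus $e$, then there is a smooth admissible triple of genus $e$.
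\end{lemma}

\begin{proof}
Let $\cX$ be a smoothing of $X$ over $A=k[[\tau]]$. By Hensel's lemma, each smooth point of $X$ lies on a section of the family. Hence $Z$ extends to a union $\cZ$ of disjoint sections. Since $H$ is the line bundle of a divisor supported in the smooth locus, it likewise extends to a line bundle $\cH_0$ on $\cX$.

We first correct $\cH_0$ so that (iii) holds in the family. The line bundle
\[
   \cM=\omega_{\cX/A}(\cZ)\otimes\cH_0^{-2}
\]
is trivial on $X$. It thus defines a section of $\Pic^0_{\cX/A}$ through the identity of the special fiber. The inverse image of this section under multiplication by $2$ is flat and quasi-finite over $A$, and it also contains the identity of the special fiber. As $A$ is complete, its local ring at that point is finite and flat over $A$. The normalization of the quotient of this ring by a minimal prime is a complete discrete valuation ring with residue field $k$, and we replace $A$ by it.

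Because the family has a section, the $A$-valued points of $\Pic^0_{\cX/A}$ are represented by line bundles. We therefore obtain a line bundle $\cN$ on $\cX$, trivial on $X$, with $\cN^2\cong\cM$. Then $\cH=\cH_0\otimes\cN$ satisfies
\[
   \cH|_X\cong H\qquad\text{and}\qquad \cH^2\cong\omega_{\cX/A}(\cZ).
\]

By (i) and the theorem on cohomology and base change, for $j=1,2$ we have $H^1(\cX,\cH^j)=0$, and $H^0(\cX,\cH^j)$ is a free $A$-module whose reduction is $H^0(X,H^j)$. The sections of $\cH$ embed the special fiber, so they embed $\cX$. By (ii) and Nakayama's lemma, the map
\[
   \Sym^2H^0(\cX,\cH)\longrightarrow H^0(\cX,\cH^2)
\]
is surjective. Hence the geometric generic fiber of $(\cX,\cH,\cZ)$ is a smooth admissible triple of genus $e$ over an extension field of $k$.

This triple and the isomorphism in (iii) are defined over a finitely generated $k$-subalgebra $B$ of that field. After inverting one element of $B$, we may assume that the curve is smooth and projective over $B$ with geometrically connected fibers, that the divisor is \'etale over $B$, and that (i) and (ii) hold on every fiber. Since $k$ is algebraically closed, the fiber over any closed point of $\Spec B$ is a smooth admissible triple over $k$.
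\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The curve $\PP^1$, the line bundle $\cO(a)$, and any $2a+2$ distinct points form a smooth admissible triple of genus zero. By Lemmas~\ref{secant} and \ref{smoothing}, and by induction, there is a smooth admissible triple $(C,H,Z)$ of every genus $e\leq\binom a2$. Condition (iii) gives a nonzero section of $H^2\otimes\omega_C^{-1}$.

It remains to check that $C\subseteq\PP^a$ is projectively normal. We have $H^1(\cI_C(2))=0$ by (ii), and $H^2(\cI_C(1))\cong H^1(C,H)=0$ by (i). The groups $H^i(\cI_C(3-i))$ with $i\geq 3$ vanish because $C$ is a curve. Thus $\cI_C$ is $3$-regular, and $H^1(\cI_C(j))=0$ for all $j\geq 2$. The same vanishing holds for $j\leq 1$, since $C$ is integral and is embedded by a complete linear system.
\end{proof}

\begin{example}
Take $e=\binom a2$, so that $C$ is a curve of degree $\binom{a+1}{2}$ in $\PP^a$ lying on no quadric. For $s=4$, the ring $R$ of Lemma~\ref{cone} is the coordinate ring of the image of
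\[
   C\longrightarrow\PP^{a+1},\qquad
   p\longmapsto(x_0\varphi_1:\cdots:x_a\varphi_1:-\varphi_0)(p),
\]
where $x_0,\ldots,x_a$ are the coordinates on $\PP^a$ and $\varphi_1$ has divisor $Z$. This map sends the $2a+2$ points of $Z$ to $(0:\cdots:0:1)$ and is an embedding elsewhere. We have
\[
   h_R=\left(1,\,a,\,\tbinom{a+1}{2},\,a,\,1\right),
\]
which is the largest $h$-vector that a Gorenstein algebra of codimension $a$ and socle degree four can have. The same curve with $s=5$ gives the largest $h$-vector in socle degree five. Hence compressed Gorenstein domains of socle degrees four and five exist in every codimension.
\end{example}

\begin{thebibliography}{KMMNP}

\bibitem[BSZ]{BSZ} C.~Bachoc, O.~Serra and G.~Z\'emor, Revisiting Kneser's theorem for field extensions, Combinatorica \textbf{38} (2018), 759--777.

\bibitem[BE]{BE} E.~Ballico and Ph.~Ellia, The maximal rank conjecture for nonspecial curves in $\PP^n$, Math. Z. \textbf{196} (1987), 355--367.

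\bibitem[BL]{BL} L.~Billera and C.~Lee, A proof of the sufficiency of McMullen's conditions for $f$-vectors of simplicial convex polytopes, J. Combin. Theory Ser. A \textbf{31} (1981), 237--255.

\bibitem[Bo]{Boij} M.~Boij, Gorenstein Artin algebras and points in projective space, Bull. London Math. Soc. \textbf{31} (1999), 11--16.

\bibitem[BLR]{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[BH]{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[DM]{DM} P.~Deligne and D.~Mumford, The irreducibility of the space of curves of given genus, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem[DV]{DV} E.~De Negri and G.~Valla, The $h$-vector of a Gorenstein codimension three domain, Nagoya Math. J. \textbf{138} (1995), 113--140.

\bibitem[Hi]{Hibi} T.~Hibi, Flawless O-sequences and Hilbert functions of Cohen--Macaulay integral domains, J. Pure Appl. Algebra \textbf{60} (1989), 245--251.

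\bibitem[HM]{HM} T.~Hibi and S.~Miyashita, Counterexamples to the unimodality conjecture for $h$-vectors of standard graded Gorenstein domains, arXiv:2612.20699.

\bibitem[HLX]{HLX} X.-D.~Hou, K.~H.~Leung and Q.~Xiang, A generalization of an addition theorem of Kneser, J. Number Theory \textbf{97} (2002), 1--9.

\bibitem[KMMNP]{KMMNP} J.~Kleppe, J.~Migliore, R.~Mir\'o-Roig, U.~Nagel and C.~Peterson, Gorenstein liaison, complete intersection liaison invariants and unobstructedness, Mem. Amer. Math. Soc. \textbf{154} (2001), no.~732.

\bibitem[KM]{KM} A.~Kustin and M.~Miller, Constructing big Gorenstein ideals from small ones, J. Algebra \textbf{85} (1983), 303--322.

\bibitem[MN]{MN} J.~Migliore and U.~Nagel, Reduced arithmetically Gorenstein schemes and simplicial polytopes with maximal Betti numbers, Adv. Math. \textbf{180} (2003), 1--63.

\bibitem[Se]{Se} E.~Sernesi, On the existence of certain families of curves, Invent. Math. \textbf{75} (1984), 25--57.

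\bibitem[St1]{St80} R.~Stanley, The number of faces of a simplicial convex polytope, Adv. Math. \textbf{35} (1980), 236--238.

\bibitem[St2]{St89} R.~Stanley, Log-concave and unimodal sequences in algebra, combinatorics, and geometry, Ann. New York Acad. Sci. \textbf{576} (1989), 500--535.

\bibitem[St3]{St91} R.~Stanley, On the Hilbert function of a graded Cohen--Macaulay domain, J. Pure Appl. Algebra \textbf{73} (1991), 307--314.

\end{thebibliography}

\end{document}
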